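\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\scrc}{\mathcal{C}}
\newcommand{\scrg}{\mathcal{G}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pr}{pr}

\title{Polynomial splittings of Casson--Gordon invariants at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that if a connected sum of two knots with coprime Alexander polynomials is slice, then the Casson--Gordon invariants of each summand vanish on a metabolizer at every prime, after transfer to a higher cover. Examples show that the transfer is needed. As an application, for any knot $K$, the nontrivially twisted doubles of $K$ are linearly independent in the topological concordance group, with at most two exceptions.
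\end{abstract}

\maketitle

\section{Introduction}

Levine~\cite{Le} showed that the algebraic concordance group $\scrg$ splits along coprime Alexander polynomials. The next obstructions in the locally flat concordance group $\scrc$ are the invariants $\tau(K,\chi)$ of Casson and Gordon~\cite{CG}. Gilmer~\cite{Gi} asserted that, for a slice knot, a single metabolizer of the Seifert form accounts for the vanishing of $\tau$ on all prime power covers and at all primes. Friedl~\cite{Fr} found a gap in the proof. The assertion survives for ribbon knots, and for slice knots if finitely many primes are left out~\cite{Fr,GL}. Kim~\cite{Ki} based a group $\Gamma^+$ on the latter statement. He proved that vanishing in $\Gamma^+$ splits along coprime Alexander polynomials when one of the two Seifert forms is non-singular. There are analogues for von Neumann $\rho$-invariants~\cite{KK} and for $d$-invariants~\cite{Ba}. The omitted primes depend on the slice disk, so Kim's theorem gives no information at a prime chosen in advance.

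We recover these primes. Let $\chi$ be a \emph{$p$-character} of the Alexander module, that is, a character whose order is a power of the prime $p$. Call $n$ a \emph{period} of $\chi$ if $\chi\circ t^n=\chi$. We regard the Casson--Gordon invariant of the $n$-fold cover as a step function $\tau_n(K,\chi)$ on the unit circle. Passing to a higher cover replaces it by its \emph{transfer}
\[
\tau_{np^j}(K,\chi)(z)=\sum_{w^{p^j}=z}\tau_n(K,\chi)(w).
\]
In Section~\ref{sec:def} we show that some transfer vanishes whenever $\chi$ is trivial on the metabolizer of a slice disk. This leads to a group $\Gamma$ and homomorphisms $\scrc\to\Gamma\to\Gamma^+\to\scrg$. The first kills the knots that are $(1.5)$-solvable in the sense of~\cite{COT1}, and the second is not injective.

\begin{thm}\label{thm:split}
Suppose that the Alexander polynomials of $K_1$ and $K_2$ are coprime over $\Q$. If $K_1\#K_2$ is zero in $\Gamma$, for instance if it is slice or $(1.5)$-solvable, then $K_1$ and $K_2$ are zero in $\Gamma$.

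In particular each $K_i$ has a metabolizer $P_i$ with the following property. For every prime $p$, every $p$-character $\chi$ trivial on $P_i$, and every period $n$ of $\chi$, we have $\tau_{np^j}(K_i,\chi)=0$ for some $j\ge0$, and hence $\int_{S^1}\tau_n(K_i,\chi)=0$.
\end{thm}

No prime is omitted, $n$ need not be a prime power, and nothing is assumed about the Seifert forms. For sums of genus one knots the transfer can be removed.

\begin{cor}\label{cor:genus1}
If, in addition, $K_1$ is a connected sum of genus one knots of finite order in $\scrg$, then $j=0$ works for $K_1$ in all cases. Thus $K_1$ satisfies Gilmer's original conclusion at every prime.
\end{cor}

For a single smoothly slice knot of genus one, signature conditions at all primes were stated in Cooper's thesis; see~\cite{GL}.

Our application concerns the $k$-twisted double $D_k(K)$ of a knot $K$, with Seifert matrix $\left(\begin{smallmatrix}-1&1\\0&k\end{smallmatrix}\right)$. Let $\sigma_K$ be the Tristram--Levine signature function of $K$, and let $\rho_0(K)$ be its mean over the circle. For $k>0$ put
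\[
r(k)=\begin{cases}(k-2)/3&\text{if $4k+1$ is a square},\\ (k-1)^2/(3k)&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{thm:doubles}
For any knot $K$, the knots $D_k(K)$ with $k<0$, together with those with $k>0$ and $r(k)\ne-\rho_0(K)$, are linearly independent in $\Gamma$, and hence in $\scrc$. Apart from $k=0$, this leaves out at most one value of $k$ if $\rho_0(K)\ne0$, and the values $k=1,2$ if $\rho_0(K)=0$.
\end{thm}

\begin{cor}\label{cor:twist}
Let $U$ be the unknot. A sum $\#_k\, m_kD_k(U)$ of twist knots is topologically slice if and only if $m_1$ is even and $m_k=0$ for all $k\ne0,1,2$.
\end{cor}

The number of exceptions is optimal. The knot $D_0(K)$ is always slice by Freedman's theorem, both exceptions occur for $K=U$, and $D_{l(l+1)}(T_{l,l+1})$ is slice for every $l\ge2$.

Kim~\cite{Ki} proved independence of the algebraically slice doubles with finitely many exceptions. For the full family he obstructed only ribbon combinations. The algebraically slice case of Theorem~\ref{thm:doubles} was conjectured by Collins~\cite{Co}. Independent families of twist knots of algebraic order four and two appear in~\cite{LN,Ta}, and Iltgen~\cite{Il} determined which twist knots have infinite order. Davis~\cite{Da1,Da2} reduced independence of twist knots to the nonvanishing of a von Neumann $\rho$-invariant. By estimating it he handled all but twelve of those of algebraic order two. We follow a similar strategy, with Theorem~\ref{thm:split} at large primes in place of the $\rho$-invariant; the new point is the exact value $r(k)$. Lisca's classification of smoothly slice sums of two-bridge knots~\cite{Ls} does not apply to $\scrc$.

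One would like to take $j=0$ in Theorem~\ref{thm:split} for all knots. This is false, even when $K_2$ is the unknot.

\begin{thm}\label{thm:sharp}
(a) There are a knot $K_0$, a smooth slice disk for $K_0$ in $B^4$, and a character $\chi$ of order $3$ and period $2$, such that $\chi$ is trivial on the metabolizer of the disk and $\tau(K_0,\chi)\ne0$.

(b) There is a $(2)$-solvable knot $K$ such that, for every metabolizer $P$, some $p$-character $\chi$ trivial on $P$ has a period $n$ with $\tau_n(K,\chi)\ne0$.
\end{thm}

Part (a) refutes the statement that Gilmer's argument was designed to prove. It also gives a negative answer to Friedl's question~\cite[Section~2]{Fr} whether the metabolizer of a slice disk reduces to the kernel of the map on homology of branched covers. We do not decide whether every \emph{slice} knot has \emph{some} metabolizer for which $j=0$ works. A counterexample in the smooth category would disprove the slice--ribbon conjecture.

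Section~\ref{sec:def} proves the vanishing theorem and constructs $\Gamma$. Section~\ref{sec:split} contains the proofs of Theorem~\ref{thm:split} and Corollary~\ref{cor:genus1}. Twisted doubles are treated in Section~\ref{sec:doubles}, and the examples of Theorem~\ref{thm:sharp} are built in Section~\ref{sec:sharp}.

\section{Gilmer's obstructions and the transfer}\label{sec:def}

Let $\Lambda=\Z[t^{\pm1}]$. For a knot $K$, let $M=M(K)$ be the zero surgery, $M_n$ its $n$-fold cyclic cover, and $A(K)=H_1(M;\Lambda)$ the Alexander module. This module has no $\Z$-torsion. A \emph{metabolizer} is a submodule $P=A(K)\cap P_\Q$, where $P_\Q\subset A(K)\otimes\Q$ equals its annihilator under the Blanchfield form.

A $\Lambda$-module is \emph{of knot type} if it is finitely generated and killed by some $f\in\Lambda$ with $f(1)=1$. Examples are $H_1(W;\Lambda)$, for a compact manifold $W$ with $H_1(W)=\Z$, and its submodules and quotients. Such a module is finite modulo any prime power, so each of its $p$-characters has a period. Characters take values in $S^1$.

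\subsection{Casson--Gordon invariants}
For a closed oriented $3$-manifold $Y$ and a character $\alpha$ of $\pi_1(Y)$, let $\rho(Y,\alpha)$ be the Atiyah--Patodi--Singer invariant~\cite{APS}. Our sign convention is that
\[
m\,\rho(Y,\alpha)=\sign_\alpha X-\sign X
\]
when $m$ copies of $(Y,\alpha)$ bound $(X,\alpha)$; here $X$ may be a topological manifold. If $\alpha$ sends a meridian of a knot $J$ to $\omega$, then $\rho(M(J),\alpha)=\sigma_J(\omega)$.

Let $\chi$ be a $p$-character of $A(K)$ with period $n$, and let $\mu$ be a meridian. For $w\in S^1$ define a character of $\pi_1(M_n)$ by
\[
\chi_w(g\mu^{ni})=\chi(g)w^i,\qquad g\in[\pi_1M,\pi_1M].
\]
Writing $1$ for the trivial character, set
\[
\tau_n(K,\chi)(w)=\rho(M_n,\chi_w)-\rho(M_n,1_w).
\]
A multiple of $M_n$ bounds over the group $\operatorname{im}\chi\times\Z$, so $\rho(M_n,\chi_w)$ is a step function of $w$. It can jump only where $H_*(M_n;\chi_w)\neq0$. We identify step functions that agree off a finite set.

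If $n$ is a prime power, $\tau_n(K,\chi)$ is the signature function of the class $\tau(K,\chi)-\tau(K,1)$ of~\cite{CG} in $W(\mathbb{C}(t))\otimes\Q$, and it determines that class. The term $\tau(K,1)$ vanishes for algebraically slice knots~\cite[Corollary~B2]{Li}.

For an unknotted curve $\eta\subset S^3-K$, let $K(\eta,J)$ be the satellite obtained by replacing a neighborhood of $\eta$ with the exterior of $J$. There is a degree one map $M(K(\eta,J))\to M(K)$, along which we pull back characters. Parts (b) and (c) below are due to Gilmer and Litherland when $n$ is a prime power; see~\cite{Li}.

\begin{lem}\label{lem:basic}
Let $\chi$ and $\psi$ be $p$-characters with period $n$.

(a) $\tau_{nd}(K,\chi)(z)=\sum_{w^d=z}\tau_n(K,\chi)(w)$ for all $d\ge1$.

(b) $\tau_n(K\#L,\chi\oplus\psi)=\tau_n(K,\chi)+\tau_n(L,\psi)$, and $\tau_n(-K,\chi)=-\tau_n(K,\chi)$.

(c) Suppose that $n$ divides $\ell=\lk(\eta,K)$, where $\ell=0$ is allowed, and let $\eta_1,\dots,\eta_n$ be the lifts of $\eta$ to $M_n$. Then
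\[
\tau_n(K(\eta,J),\chi)(w)=\tau_n(K,\chi)(w)+\sum_{i=1}^n\bigl(\sigma_J(\chi_w(\eta_i))-\sigma_J(w^{\ell/n})\bigr).
\]
\end{lem}

\begin{proof}
Let $X$ bound a multiple of $M_n$ over $\operatorname{im}\chi\times\Z$, and use it for both $\chi$ and $1$. The twisted intersection form of its $d$-fold cyclic cover at $z$ is the orthogonal sum of the forms of $X$ at the $d$-th roots of $z$. The untwisted signatures cancel in $\tau$, and (a) follows.

For (c), glue $M\times I$ to $M(J)\times I$ by identifying a neighborhood of $\eta$ with the surgery solid torus. This gives a cobordism to $M(K(\eta,J))$, whose $n$-fold cover is $M_n\times I$ with $n$ copies of $M(J)\times I$ attached. For any character, the twisted $H_1$ of each solid torus injects into that of $M(J)$. By Mayer--Vietoris the twisted $H_2$ of the cover comes from the boundary, so its signatures vanish. This proves (c). For (b), glue along meridians instead. The cover is then a union along one solid torus, which is acyclic for $w\ne1$. The formula for $-K$ comes from reversing the orientation of $M$.
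\end{proof}

By (a), the number
\[
\bar\sigma(K,\chi)=\frac1n\int_{S^1}\tau_n(K,\chi)
\]
does not depend on the period $n$; the circle has measure one. The argument for (a) also gives
\begin{equation}\label{eq:abelian}
\rho(M_n,1_w)=\sum_{z^n=w}\sigma_K(z)-\sum_{z^n=1}\sigma_K(z).
\end{equation}

\subsection{Extending characters}
A character trivial on the metabolizer of a slice disk need not extend over the corresponding cover of the disk exterior. This is the gap in~\cite{Gi}. The next lemma shows that it extends over a higher cover.

\begin{lem}\label{lem:extend}
Let $B\subset E$ be modules of knot type, and let $\chi$ be a $p$-character of $B$ with period $n$.

(a) For some $j\ge0$, $\chi$ extends to a $p$-character of $E$ with period $np^j$.

(b) If $n$ is a prime power and $E/B$ has no $p$-torsion, one can take $j=0$. The module $E/B$ has $p$-torsion for only finitely many $p$.
\end{lem}

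\begin{proof}
Let $I=(p,t^n-1)\subset\Lambda$. If $\chi$ has order $p^e$, it is trivial on $I^eB$. By the Artin--Rees lemma, $I^cE\cap B\subset I^eB$ for some $c\geq1$. So $\chi$ descends to the image of $B$ in the finite abelian $p$-group $E/I^cE$, and extends to a character of that group. Induction on $j$ shows that $t^{np^j}-1\in I^{j+1}$. Hence the extension has period $np^{c-1}$.

For (b), choose $f$ killing $E$ with $f(1)=1$. If $n$ is a power of the prime $q$, every irreducible factor of $t^n-1$ takes the value $0$ or $q$ at $t=1$, and so does not divide $f$. The ideal $(f,t^n-1)$ therefore contains a nonzero integer. It follows that $E/(t^n-1)E$ is finite, and that the kernel of $t^n-1$ on $E/B$ is a torsion group without $p$-torsion. By the snake lemma this kernel maps onto the kernel of
\[
B/(t^n-1)B\longrightarrow E/(t^n-1)E.
\]
So this map is injective on $p$-primary parts, and $\chi$ extends with period $n$. Finally, the $\Z$-torsion of $E/B$ is finitely generated over $\Lambda$, so a single nonzero integer kills it.
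\end{proof}

\subsection{The vanishing theorem}
We call a metabolizer $P\subset A(K)$ \emph{null} if it satisfies the following two conditions.
\begin{enumerate}
\item[(N1)] For every prime $p$, every $p$-character $\chi$ trivial on $P$, and every period $n$ of $\chi$, there is $j\ge0$ with $\tau_{np^j}(K,\chi)=0$.
\item[(N2)] For all but finitely many $p$, one can take $j=0$ whenever $n$ is a prime power.
\end{enumerate}
By Lemma~\ref{lem:basic}(a), vanishing for one $j$ implies vanishing for all larger $j$, and implies $\bar\sigma(K,\chi)=0$.

A $(1.5)$-solvable knot has a \emph{$(1.5)$-solution} $W$~\cite{COT1}. This is a compact $4$-manifold with $\partial W=M$, $H_1(M)\cong H_1(W)$ and $H_2(W)\cong\Z^{2r}$, with the following properties. Write $\pi=\pi_1(W)$. There are classes $L_1,\dots,L_r\in H_2(W;\Z[\pi/\pi''])$ on which the intersection form vanishes, and their images in $H_2(W;\Lambda)$ have dual classes. A slice disk exterior is an example with $r=0$. By~\cite[Theorem~4.4]{COT1},
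\[
P_W=\ker\bigl(A(K)\to H_1(W;\Lambda)\otimes\Q\bigr)
\]
is a metabolizer. We call it the metabolizer of $W$, or of the disk.

\begin{thm}\label{thm:vanish}
The metabolizer of any $(1.5)$-solution is null.
\end{thm}

\begin{proof}
Let $E$ be $H_1(W;\Lambda)$ modulo $\Z$-torsion, so that $B=A(K)/P_W$ is a submodule of $E$. By Lemma~\ref{lem:extend} it suffices to show that $\tau_N(K,\chi)=0$ whenever $\chi$ extends to a $p$-character of $E$ with period $N$. In that case $\chi_z$ extends over the $N$-fold cyclic cover $W_N$. We use the mod $p$ argument of~\cite[Lemma~4]{CG}, which does not require $N$ to be a prime power; compare~\cite{Fr}.

Since $H_1(W;\Lambda)$ and $A(K)$ are of knot type, the homology of $W$ and of $M$ with coefficients in $\F_p(t)$ vanishes in degrees $0$ and $1$. By duality, $H_*(M;\F_p(t))=0$ and $H_*(W;\F_p(t))$ is concentrated in degree $2$. Its dimension is the Euler characteristic $2r$.

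Let $\zeta\ne1$ be a root of unity of $p$-power order whose powers include the values of the extended character. Let $\mathcal O$ be the localization of $\Z[\zeta][z^{\pm1}]$ at the prime ideal $(1-\zeta)$. This is a local ring with residue field $\F_p(z)$. The reduction of the twisted complex $C_*(W_N;\mathcal O)$ is $C_*(W;\F_p(t))$, viewed over $\F_p(z)$ with $z=t^N$. A finite free complex over a local ring is homotopy equivalent to one whose differentials vanish over the residue field. Hence $H_2(W_N;\mathcal O)$ is free of rank $2rN$, with reduction $H_2(W;\F_p(t))$. In the same way, for any knot and any $p$-character with period $N$,
\begin{equation}\label{eq:acyclic}
H_*(M_N;\chi_z)=0\quad\text{for transcendental } z.
\end{equation}
So the twisted intersection form of $W_N$ is non-singular of rank $2rN$ for such $z$.

The character $\chi_z$ is trivial on $\pi''$. Thus the translates $\mu^iL_k$, for $0\le i<N$ and $1\le k\le r$, give $rN$ classes in $H_2(W_N;\mathcal O)$ on which the form vanishes. The $L_k$ are independent over $\F_p(t)$ because they have duals. So the reductions of these $rN$ classes are independent over $\F_p(z)$, and the classes themselves are independent. The twisted signature is therefore zero, and $\rho(M_N,\chi_z)=-\sign W_N$. The same holds for the trivial character, so $\tau_N(K,\chi)=0$.
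\end{proof}

For a ribbon disk $B=E$, and $j=0$ works in all cases, as in~\cite{Fr}.

\subsection{The group $\Gamma$}
Call a knot \emph{null} if it has a null metabolizer. By Lemma~\ref{lem:basic}(b), sums and inverses of null knots are null. Cancellation also holds.

\begin{lem}\label{lem:cancel}
If $K\#L$ and $L$ are null, then $K$ is null.
\end{lem}

\begin{proof}
Let $P\subset A(K)\oplus A(L)$ and $Q\subset A(L)$ be null metabolizers. Let $E$ be $(A(K)\oplus A(L))/(P+Q)$ modulo $\Z$-torsion, and let $P'$ be the kernel of $A(K)\to E$. Rationally, $P'$ is the image of $P\cap Q^\perp$ in $Q^\perp/Q=A(K)$, where annihilators are taken in the direct sum. The identity
\[
(P\cap Q^\perp+Q)^\perp=(P+Q)\cap Q^\perp=P\cap Q^\perp+Q
\]
over $\Q$ shows that $P'$ is a metabolizer.

Let $\chi$ be a $p$-character trivial on $P'$, with period $n$. Extend it to $E$ with period $np^i$ by Lemma~\ref{lem:extend}. This gives a $p$-character $\psi$ of $A(L)$, trivial on $Q$, such that $\chi\oplus\psi$ is trivial on $P$. For large $j$ both $\tau_{np^j}(K\#L,\chi\oplus\psi)$ and $\tau_{np^j}(L,\psi)$ vanish. Hence so does $\tau_{np^j}(K,\chi)$. This proves (N1), and (N2) follows in the same way from Lemma~\ref{lem:extend}(b).
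\end{proof}

Theorem~\ref{thm:vanish} and Lemma~\ref{lem:cancel} show that being null is a concordance invariant. We define $\Gamma$ to be the quotient of $\scrc$ by the subgroup of null knots.

To compare $\Gamma$ with $\Gamma^+$, let $F$ be a Seifert surface and $s$ the isometric structure on $H=H_1(F)$. The Seifert presentation identifies $A(K)$ with the localization $H[s^{-1},(s-1)^{-1}]$, where $t^{\pm1}=s/(s-1)$. The space $H\otimes\Q$ is the orthogonal sum of $A(K)\otimes\Q$ and $H_0\oplus H_1$, where $H_0$ and $H_1$ are dual isotropic subspaces on which $s$ and $s-1$, respectively, are nilpotent. On $A(K)\otimes\Q$, the intersection form and the Blanchfield form have the same self-annihilating submodules~\cite{Tr}. So a metabolizer $Z$ for $s$ generates a metabolizer $P$ of $A(K)$, and every $P$ arises from $Z=H\cap(P_\Q\oplus H_0)$. Moreover
\[
A(K)/(t^q-1)=H/(s^q-(s-1)^q).
\]
The characters of period $q$ trivial on $P$ thus form the group denoted $N^q\cap(Z\otimes\Q/\Z)$ in~\cite{Gi,Ki}. Consequently a knot is zero in $\Gamma^+$ exactly when some metabolizer satisfies (N2), and $\scrc\to\Gamma^+$ factors through $\Gamma$.

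\section{Alexander polynomial and proof of Theorem~\ref{thm:split}}\label{sec:split}

Since our metabolizers are determined rationally, the splitting argument of~\cite{Le,Ki} can be run over $\Q[t^{\pm1}]$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
A $(1.5)$-solvable knot is zero in $\Gamma$ by Theorem~\ref{thm:vanish}. Let $P\subset A(K_1)\oplus A(K_2)$ be a null metabolizer. Choose $u_1,u_2\in\Q[t^{\pm1}]$ with $u_1\Delta_{K_1}+u_2\Delta_{K_2}=1$. Multiplication by $u_2\Delta_{K_2}$ is the projection onto $A(K_1)\otimes\Q$, and it preserves $P_\Q$. So $P_\Q$ is the direct sum of its intersections with the two summands. The summands are orthogonal, so each intersection is self-annihilating in its summand. Hence $P=P_1\oplus P_2$, where $P_i=P\cap A(K_i)$ is a metabolizer.

If $\chi$ is a $p$-character of $A(K_1)$ trivial on $P_1$, then $\chi\oplus1$ is trivial on $P$ and has the same periods. For every period $N$, Lemma~\ref{lem:basic}(b) gives
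\[
\tau_N(K_1,\chi)=\tau_N(K_1\#K_2,\chi\oplus1).
\]
Thus $P_1$ inherits (N1) and (N2) from $P$. The same applies to $P_2$.
\end{proof}

Using only (N2), this also removes the non-singularity hypothesis from Kim's theorem for $\Gamma^+$.

\begin{lem}\label{lem:constant}
Let $K$ have genus one and finite order in $\scrg$, and let $\chi$ be a $p$-character with period $n$. Then $\rho(M_n,\chi_w)$ is independent of $w\in S^1$, and it equals $\tau_n(K,\chi)$.
\end{lem}

\begin{proof}
A root of $\Delta_K$ on the circle would be simple and would make $\sigma_K$ jump. So there are none and $\sigma_K=0$. By \eqref{eq:abelian}, $\rho(M_n,1_w)=0$, and we may assume $\chi\ne1$.

The capped Seifert surface is a torus in $M$, and the homology of its lifts to the infinite cyclic cover generates $A(K)$. So $\chi$ is nontrivial on some lift $\widetilde F\subset M_n$, and $\widetilde F$ is then acyclic with twisted coefficients. Hence $H_*(M_n;\chi_w)$ is the twisted homology of $M_n$ cut along $\widetilde F$, which does not depend on $w$. By \eqref{eq:acyclic} it vanishes for every $w$. Therefore $\rho(M_n,\chi_w)$ has no jumps.
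\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus1}]
By Lemmas~\ref{lem:constant} and~\ref{lem:basic}(b), $\tau_n(K_1,\chi)$ is a constant. Its transfer $\tau_{np^j}(K_1,\chi)$ is $p^j$ times that constant.
\end{proof}

\section{Twisted doubles of a knot}\label{sec:doubles}

The Alexander module of $D_k(K)$ is $\Lambda/(\Delta_k)$, where $\Delta_k=kt^2-(2k+1)t+k$. For $k>0$ the signature function vanishes, and $D_k(K)$ has finite order in $\scrg$~\cite{Le}. For $x\in\mathbb R/\Z$ with representative $0<x<1$, put
\[
Q(x)=x(1-x),\qquad B(x)=1-2x.
\]
The function $Q$ is even and $B$ is odd.

\subsection{Surgery description of the branched covers}
We use the following formula of Cimasoni and Florens~\cite[Theorem~6.7]{CF}. Let $Y$ be obtained by integral surgery on a link $L$ with linking matrix $\lambda$. Let $\chi$ be a character of prime order that sends the meridian of each component $u$ to $e^{2\pi ir_u}$, with $0<r_u<1$. Then
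\[
\rho(Y,\chi)=\sigma_L-\sign\lambda-\sum_{u<v}\lambda_{uv}+2\sum_{u,v}(1-r_u)r_v\lambda_{uv}.
\]
Here $\sigma_L$ is the multivariable signature at $(e^{2\pi ir_u})_u$. It is the signature of a Hermitian matrix whose size is the first Betti number of a connected C-complex for $L$. Collecting terms gives
\begin{equation}\label{eq:CF}
\rho(Y,\chi)=\sigma_L-\sign\lambda+2\sum_u\lambda_{uu}Q(r_u)-\sum_{u<v}\lambda_{uv}B(r_u)B(r_v).
\end{equation}

Let $k>0$. Draw the unknot $U$ as the boundary of two plumbed untwisted bands, and let $\alpha$ and $\beta$ be meridians of the bands. These three curves form the Borromean rings. Surgery with coefficient $1$ on $\alpha$ and $-1/k$ on $\beta$ turns $U$ into $D_k(U)$. Equivalently, we give $\beta$ framing $0$ and add a meridian $\gamma$ of $\beta$ with framing $k$. The knot $D_k(K)$ is $D_k(U)(\eta,K)$, where $\eta$ is a parallel of $\beta$ not linking $\gamma$.

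The curves $\alpha$ and $\beta$ bound disks in $S^3-U$ that meet in two clasps. So for $n\ge2$ the $n$-fold branched cover $\Sigma_n$ of $D_k(U)$ is surgery on a link $L_n$ of the following form. It consists of a closed chain of unknots $\alpha_i,\beta_i$, indexed by $i\in\Z/n$, and a meridian $\gamma_i$ of each $\beta_i$. The framings of $\alpha_i,\beta_i,\gamma_i$ are $1,0,k$, and $t$ raises the index by one. With suitable orientations, the nonzero linking numbers are
\[
\lk(\alpha_i,\beta_i)=\lk(\beta_i,\gamma_i)=1,\qquad \lk(\alpha_i,\beta_{i-1})=-1.
\]
The meridians $a_i,b_i,c_i$ of these components generate $H_1(\Sigma_n)$, with relations
\begin{equation}\label{eq:relations}
a_i=b_{i-1}-b_i,\qquad c_i=a_{i+1}-a_i,\qquad b_i=-kc_i.
\end{equation}
The lifts of $\eta$ represent $a_i-a_{i+1}=-c_i$.

The $3n$ lifted disks form a connected C-complex with $3n$ clasps, so $|\sigma_{L_n}|\le1$. The linking matrix is block circulant, and is unitarily equivalent to the sum over $z^n=1$ of the matrices
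\[
\begin{pmatrix}1&1-z&0\\1-\bar z&0&1\\0&1&k\end{pmatrix}.
\]
Each is congruent to the diagonal matrix with entries $1$, $k$ and $-|1-z|^2-1/k$. Hence $\sign\lambda=n$.

\subsection{Computation of the Casson--Gordon invariants}
Let $p\nmid k$ be a prime and $\theta\in\F_p$ a root of $\Delta_k$. Then $\theta\ne0,1$. The element $h=1/(1-\theta)$ satisfies $h(h-1)=k$, so $h\ne0,1$. The characters of $\Lambda/(\Delta_k)$ with $\chi^p=1$ and $\chi\circ t=\chi^\theta$ form a cyclic group of order $p$. Let $S(p,\theta)$ be the mean of $\bar\sigma(D_k(K),\chi)$ over its $p-1$ nontrivial elements.

\begin{lem}\label{lem:exact}
The number $S(p,\theta)$ is the mean of $\sigma_K(e^{2\pi ix})+F(x)$ over the nonzero $x\in\frac1p\Z/\Z$, where
\[
F(x)=-1+2Q(hx)+2kQ(x)+B(x)B(kx)-B(hx)B(kx)+B(hx)B(h^2x).
\]
\end{lem}

\begin{proof}
Let $\chi$ be one of these nontrivial characters, with period $n\ge2$. Write its values additively, and let $x_i$ be its value on $c_i$. Then $x_{i+1}=\theta x_i$, and $x_i\ne0$ because the $c_i$ generate. By \eqref{eq:relations}, the values on $a_i$, $b_i$ and $b_{i-1}$ are $-hx_i$, $-kx_i$ and $-h^2x_i$. None of them is zero, so \eqref{eq:CF} gives
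\[
\rho(\Sigma_n,\chi)=\sigma_{L_n}+\sum_{i}F(x_i).
\]
For $D_k(U)$, the manifold $M_n$ is obtained from $\Sigma_n$ by one surgery, and at $w=1$ the character extends over the trace. The twisted and untwisted signatures of the trace are at most $1$ in absolute value. By Lemma~\ref{lem:constant} we obtain
\[
\Bigl|\,n\,\bar\sigma(D_k(U),\chi)-\sum_iF(x_i)\Bigr|\le3.
\]
We may replace $n$ by arbitrarily large multiples, so $\bar\sigma(D_k(U),\chi)$ is exactly the mean of the $F(x_i)$. By Lemma~\ref{lem:basic}(c), passing to $D_k(K)$ adds the mean of the $\sigma_K(e^{2\pi ix_i})$. As $\chi$ varies, each $x_i$ runs once through the nonzero elements of $\frac1p\Z/\Z$.
\end{proof}

\begin{prop}\label{prop:limit}
As $p\to\infty$ through primes modulo which $\Delta_k$ has a root, and for any choice of the roots $\theta$, we have $S(p,\theta)\to r(k)+\rho_0(K)$.
\end{prop}

\begin{proof}
We have $\int_0^1Q=1/6$. The Fourier series of $B$ gives $\int_0^1B(x)B(mx)\,dx=1/(3m)$ for integers $m\ne0$. Since multiplication by $h$ permutes the nonzero $x$, the mean of $\sigma_K$ and of the first four terms of $F$ tends to
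\[
\rho_0(K)-1+\frac13+\frac k3+\frac1{3k}=\rho_0(K)+\frac{(k-1)^2}{3k}.
\]
In the variable $y=hx$, the last two terms of $F$ are
\[
-B(y)B((h-1)y)+B(y)B(hy).
\]

Suppose that $4k+1$ is not a square, and fix integers $(m_1,m_2)\ne(0,0)$. If $m_1+m_2h\equiv0$ modulo $p$, then $p$ divides the nonzero integer $m_1^2+m_1m_2-km_2^2$. This fails for large $p$. By Weyl's criterion the points $(y,hy)$ become equidistributed in the torus, and then so do the points $(y,(h-1)y)$. Since $B$ is Riemann integrable with integral zero, both means tend to zero.

If $4k+1$ is a square, write $k=l(l+1)$. Then $h$ is the reduction of one of the integers $l+1$ and $-l$. For either one, the mean of the last two terms tends to
\[
-\frac1{3(h-1)}+\frac1{3h}=-\frac1{3k}.
\]
The total is then $\rho_0(K)+(k-2)/3$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:doubles} and Corollary~\ref{cor:twist}}

\begin{proof}[Proof of Theorem~\ref{thm:doubles}]
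As noted in~\cite{Ki}, the $\Delta_k$ are pairwise coprime, since $l\Delta_k-k\Delta_l=(k-l)t$. By Theorem~\ref{thm:split}, if a combination of doubles is zero in $\Gamma$, so is each of its terms. Suppose then that $mD_k(K)$ has a null metabolizer $P$, with $m>0$ and $k\ne0$. For $k<0$ the signature of $D_k(K)$ is $-2$, so $k>0$. We must show that $r(k)=-\rho_0(K)$.

There are infinitely many primes $p\nmid k$ modulo which $\Delta_k$ splits; fix one. The module $N=A(mD_k(K))/P$ is $\Z$-torsion-free of rank $m$ and is killed by $\Delta_k$. Because $p\nmid k$, the module $N\otimes\Z_{(p)}$ is finitely generated over $\Z_{(p)}$, and so $N/pN\ne0$. Hence there is a character $\chi$ of order $p$, trivial on $P$, with $\chi\circ t=\chi^\theta$ for a root $\theta$ of $\Delta_k$.

Let $e\ge1$ be the number of summands on which $\chi$ is nontrivial. Every power of $\chi$ is trivial on $P$. By (N1) and additivity,
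\[
0=\frac1{p-1}\sum_{s=1}^{p-1}\bar\sigma(mD_k(K),\chi^s)=e\,S(p,\theta).
\]
So $S(p,\theta)=0$. Letting $p\to\infty$, Proposition~\ref{prop:limit} gives $r(k)+\rho_0(K)=0$.

Finally, $r(1)=r(2)=0$, and the integer part of $3r(k)$ is $k-2$ for $k\ge2$. This gives the count of exceptions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twist}]
The unknot $D_0(U)$ and the stevedore knot $D_2(U)$ are slice. The figure eight knot $D_1(U)$ has order two in both $\scrc$ and $\scrg$. If a combination is slice, each term is zero in $\Gamma$ by Theorem~\ref{thm:split}. So $m_1$ is even, and Theorem~\ref{thm:doubles} applies to the terms with $k\ne0,1,2$.
\end{proof}

\section{Necessity of the transfer}\label{sec:sharp}

The examples come from a circle-invariant concordance of a torus knot to itself. The construction is in the spirit of twist spinning and of the disks studied by Meier and Zupan~\cite{MZ}.

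\subsection{A self-concordance of $T_{2,9}$}
Give $S^3$ the Seifert fibration with regular fiber $T=T_{2,9}$, an exceptional fiber $\alpha$ of order $2$, and an exceptional fiber $\eta$ of order $9$. Then $\lk(\eta,T)=2$. Choose a disk $D$ in the base sphere that contains the images of $\alpha$ and $T$ but not that of $\eta$. Let $x$ and $y$ be loops in $D$ around these two points, with $xy=\partial D$. The group of $T$ is $\langle\alpha,\eta\mid\alpha^2=\eta^9\rangle$, and its quotient by the center is $\langle x,y\mid x^2,(xy)^9\rangle$. A meridian maps to $y$, and the commutator subgroups are identified. So
\[
A(T)\cong R=\Lambda/(\Delta),\qquad \Delta=(t^9+1)/(t+1),
\]
with $1\in R$ corresponding to $[x,y]$.

Take the three-strand braid $\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{2}$, read from the top, where $\sigma_i$ changes the meridians $(g_i,g_{i+1})$ to $(g_ig_{i+1}g_i^{-1},g_i)$. Closing the third position gives a two-strand string link in $D\times I$. Its first strand is monotone, so after an isotopy fixing the boundary it is the vertical arc at the image of $\alpha$. The second strand then joins the images of $T$ at the two ends. Its preimage is a smooth concordance $C\subset S^3\times I$ from $T$ to $T$, disjoint from $\eta\times I$. Let $X$ be the exterior of $C$.

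\begin{lem}\label{lem:kernel}
There is an integer $i$ such that every $(u,v)\in R\oplus R$ in the kernel of the map $A(T)\oplus A(T)\to H_1(X;\Lambda)\otimes\Q$ given by the two ends satisfies
\begin{equation}\label{eq:kernel}
(2-t)u+t^i(1-2t)v=0.
\end{equation}
\end{lem}

\begin{proof}
The group $\pi_1(X)$ maps onto the orbifold group of $X/S^1$, which is the group of the string link modulo $x^2$ and $(xy)^9$. We represent this group by affine maps of $R$. An arc with label $z$ acts by $\xi\mapsto z-(\xi-z)$ if it lies on the first strand, and by $\xi\mapsto z+t(\xi-z)$ if it lies on the second. Conjugating by $g$ changes the label $z$ to $g(z)$. The labels along the braid are
\begin{align*}
(0,\;2-t,\;t)&\xrightarrow{\ \sigma_2^{-1}\ }(0,\;t,\;t-2+2t^{-1})\\
&\xrightarrow{\ \sigma_1^{-2}\ }(t-1,\;t-2,\;t-2+2t^{-1})
\xrightarrow{\ \sigma_2^{2}\ }(t-1,\;-t,\;t).
\end{align*}
The third label returns to its initial value, so this defines a representation of the string link group. The element $x$ acts as an involution. The element $xy$ has multiplier $-t$, and its ninth power is the identity because $\sum_{j=0}^8(-t)^j=\Delta$. We obtain a representation of $\pi_1(X)$ in which a meridian has multiplier $t$.

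The commutator subgroup acts by translations, and this defines a $\Lambda$-linear map $H_1(X;\Lambda)\to R$. If $x$ and $y$ have labels $z_1$ and $z_2$, then $[x,y]$ is translation by $2(1-t)(z_1-z_2)$. The difference $z_2-z_1$ is $2-t$ at the top and $1-2t$ at the bottom. Changing the path between the ends multiplies the latter by a power of $t$. Since $R$ is $\Z$-torsion-free and $2(1-t)$ is a unit in $R\otimes\Q$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of part (a)]
Let $J$ be a sum of $m$ left-handed trefoils. Then $\sigma_J(w)$ is $0$ for $|\arg w|<\pi/3$ and $2m$ for $\pi/3<|\arg w|\le\pi$. Replace a neighborhood of $\eta\times I$ by the product of the exterior of $J$ with $I$. This turns $C$ into a smooth self-concordance of $T(\eta,J)$ in $S^3\times I$, and hence gives a smooth slice disk for
\[
K_0=T(\eta,J)\#-T(\eta,J).
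\]
Let $W_0$ be the exterior of this disk and $P_0$ its metabolizer. The degree one map $W_0\to X$ induces $\pr\colon A(K_0)\to R\oplus R$ on the ends, and every element of $\pr(P_0)$ satisfies \eqref{eq:kernel}.

Let $\omega=e^{2\pi i/3}$. Since $\Delta(-1)=9$, the formula $\chi(u,v)=\omega^{u(-1)}$ defines a character of $R\oplus R$ of order $3$ and period $2$. We pull it back by $\pr$. Since $9$ divides $\Delta(5)$, we may evaluate \eqref{eq:kernel} at $t=5$ in $\Z/9$. The result is $3u(5)=0$, so $u(-1)\equiv0$ modulo $3$. Thus $\chi$ is trivial on $P_0$.

The restriction of $\chi$ to the first summand defines a surjection from the group of $T$ to the dihedral group of order $6$. The curve $\eta$ maps to a rotation. This rotation is nontrivial, since $\alpha$ and $\eta$ generate. Hence $\chi_w$ takes the values $\omega w$ and $\bar\omega w$ on the two lifts of $\eta$. By Lemma~\ref{lem:basic},
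\[
\tau_2(K_0,\chi)(w)=\tau_2(T,\chi)(w)+\sigma_J(\omega w)+\sigma_J(\bar\omega w)-2\sigma_J(w).
\]
Near $w=1$ the last three terms add up to $4m$, and the first does not depend on $m$. So $\tau_2(K_0,\chi)\neq0$ for large $m$.
\end{proof}

The last three terms have zero transfer to the $6$-fold cover, in agreement with Theorem~\ref{thm:vanish}.

\begin{proof}[Proof of part (b)]
Keep $K_0$, $W_0$ and $\chi$ as above. The polynomial $\Delta_J(t^2)=(t^4-t^2+1)^m$ is coprime to $\Delta$. So $A(K_0)\otimes\Q=V\oplus V'$, where $V=(R\otimes\Q)^2$ and $\pr$ is the projection to $V$. As in the proof of Theorem~\ref{thm:split}, every metabolizer $P$ splits rationally, and $P_\Q\cap V$ has dimension $8$. The solutions of \eqref{eq:kernel} form a cyclic $\Q[t^{\pm1}]$-module of dimension $8$, which must therefore be $(P_0)_\Q\cap V$.

Choose a generator $\gamma$ of this module. After multiplying it by an integer, we may assume that it lies in $A(K_0)$ and is zero in $H_1(W_0;\Lambda)$. Represent $\gamma$ by an unknotted curve with linking number zero with $K_0$. This curve lies in $\pi_1(W_0)''$. Let $J'$ be a sum of $2m'$ left-handed trefoils, and put $K=K_0(\gamma,J')$. We use~\cite[Proposition~3.1]{COT2}: a satellite of a slice knot, formed along a curve in the $n$-th derived subgroup of the disk group with a companion of Arf invariant zero, is $(n)$-solvable. So $K$ is $(2)$-solvable. The degree one map identifies the Alexander modules and Blanchfield forms of $K$ and $K_0$.

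There is a constant $c$ with $|\tau_{18}(K_0,\psi)|\le c$ for all $\psi$ of period $18$. Indeed, for a fixed closed $3$-manifold $Y$, the function $\rho(Y,\cdot)$ is bounded on the compact group of characters of $H_1(Y)$. This is because, near a given character, it is continuous apart from the signs of the finitely many eigenvalues that vanish there~\cite{APS}. Choose $m'$ with $4m'>c$, and let $P$ be any metabolizer of $K$.

If $\gamma\in P$, then $P_\Q\cap V=(P_0)_\Q\cap V$ by dimension. So $\pr(P)$ satisfies \eqref{eq:kernel}, and $\chi$ is trivial on $P$. In particular $\chi(t^i\gamma)=1$ for all $i$. By Lemma~\ref{lem:basic}(c), $\tau_2(K,\chi)=\tau_2(K_0,\chi)\ne0$.

If $\gamma\notin P$, consider the image of $A(K)$ in $V/(P_\Q\cap V)$. It is a finitely generated free abelian group, it is killed by $t^{18}-1$, and $\gamma$ is nonzero in it. So it has a $2$-character $\psi$ with $\psi(\gamma)=-1$. This character is trivial on $P$ and has period $18$. Since $\sigma_{J'}\ge0$,
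\[
\tau_{18}(K,\psi)=\tau_{18}(K_0,\psi)+\sum_{i=0}^{17}\sigma_{J'}(\psi(t^i\gamma))\ge4m'-c>0.
\qedhere
\]
\end{proof}

The second case also shows that $\Gamma\to\Gamma^+$ is not injective. Apply it to $(T\#-T)(\gamma,J')$, where $\gamma$ generates the first summand of $R\oplus R$ and $m'$ is large. This $\gamma$ lies in no metabolizer, and all transfers of a positive function are positive. So the knot is nonzero in $\Gamma$. It is algebraically slice, and the orders of the homology groups of its prime power branched covers involve only the primes $2$ and $3$. Hence it is zero in $\Gamma^+$.

\end{document}
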